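\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cF{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title{Bounded volume denominators without bounded negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Harbourne, K\"uronya and Nickel showed that a smooth projective surface has bounded volume denominators exactly when it has bounded primitive negativity. They left open whether these conditions imply bounded negativity. We show that they do not: there are counterexamples over every algebraically closed field of positive characteristic and for every Picard number at least three. The implication fails even if all volumes are assumed to be integers. Our second result gives, over every algebraically closed field including $\C$, a rational surface with unbounded semi-effective orders. It does not depend on the SHGH Conjecture.
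\end{abstract}

\section*{Introduction}

A smooth projective surface $X$ has \emph{bounded negativity} if the self-intersections of its prime divisors are bounded from below. The Bounded Negativity Conjecture predicts this for all complex surfaces (see \cite{Neg}). In positive characteristic the property can fail. The classical example is given by the graphs of the powers of Frobenius on the square of a curve of genus at least two, and Cheng and van Dobben de Bruyn \cite{CvD} found rational examples.

Negativity is closely tied to denominators. By a theorem of Bauer, Pokora and Schmitz \cite{BPS}, $X$ has bounded negativity if and only if the Zariski decompositions of its pseudo-effective integral divisors have bounded denominators. Bauer, Harbourne, K\"uronya and Nickel \cite[Theorem~1]{BHKN} proved a counterpart for volumes: the volumes of the big line bundles on $X$ have bounded denominators if and only if $X$ has \emph{bounded primitive negativity}. This means that $F^2$ is bounded from below as $F$ ranges over the primitive numerical classes whose ray contains a prime divisor.

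Bounded negativity implies bounded primitive negativity, and the converse was left open in \cite{BHKN}. The issue is how divisible the class of a negative curve can be. The \emph{semi-effective order} of a class $F$ is the least $k\geq1$, if there is one, such that $kF$ is numerically equivalent to an effective divisor. If $C\equiv kF$ is a prime divisor with $C^2<0$ and $k\geq 1$, then $F$ has semi-effective order $k$, since every effective divisor on its ray contains $C$. The Bounded Negative Semi-effective Problem of \cite{BHKN} asks which integers $k$ occur in this way, and whether they are bounded on a given surface. No instance with $k>2$ was known there. The examples above give none: a Frobenius graph meets a fibre once, and the curves of \cite{CvD} are smooth and rational, so that $k\leq2$ by adjunction.

We show that the converse is false, and that $k$ can be unbounded on a single surface.

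\begin{introtheorem}\label{thm:main}
Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\rho\geq3$. There is a smooth projective surface $X$ over $K$ of Picard number $\rho$ with the following properties.
\begin{itemize}
\item[\rm(i)] $X$ has bounded primitive negativity and bounded volume denominators. If $\rho=3$, the volume of every line bundle on $X$ is an integer.
\item[\rm(ii)] There are primitive classes $F_j$ with $F_j^2<0$ and integers $k_j\to\infty$ such that $k_jF_j$ is the class of a prime divisor. In particular, $X$ does not have bounded negativity.
\end{itemize}
\end{introtheorem}

The range of $\rho$ is optimal, because a surface of Picard number at most two has at most two negative curves. Together with \cite{BPS,BHKN}, the theorem determines all implications between the four conditions in every positive characteristic:
\[
\begin{array}{ccc}
\fbox{\strut bounded negativity}&\Longleftrightarrow&\fbox{\strut bounded Zariski denominators}\\[8pt]
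\Downarrow\qquad\not\Uparrow&&\\[6pt]
\fbox{\strut bounded primitive negativity}&\Longleftrightarrow&\fbox{\strut bounded volume denominators}
\end{array}
\]
We do not decide the upward implication over $\C$, where a counterexample would disprove the Bounded Negativity Conjecture.

The construction does have a consequence in characteristic zero. It is also asked in \cite{BHKN} whether some surface carries primitive classes of unbounded semi-effective order, with no irreducibility required. Under the SHGH Conjecture, such classes were found in \cite{Cil}, and were modified in \cite{BHKN} to have negative self-intersection. Lifting from characteristic two gives an unconditional answer.

\begin{introtheorem}\label{thm:orders}
Over every algebraically closed field there is a smooth projective rational surface carrying big primitive classes $F_j$ whose semi-effective orders tend to infinity. One may require either $F_j^2>0$ for all $j$, or $F_j^2<0$ for all $j$. Over $\C$ one can take the blow-up of $\PP^2$ at $r$ very general points, for any $r\geq65$ in the first case and any $r\geq66$ in the second.
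\end{introtheorem}

Both theorems come from a singular rational surface $Z$ with a purely inseparable endomorphism that acts on divisor classes as $p$ times an isometry of a lattice. Its iterates multiply the divisibility of a negative curve by powers of $p$, while the primitive classes keep bounded squares. The involution used to build this endomorphism is modelled on the maps of Bedford and Kim \cite{BK}. We then pass to a smooth finite cover of $Z$ with no new divisor classes. Over uncountable fields, the Picard number of this cover could be obtained from Ji's Noether--Lefschetz theorem \cite{Ji}. In order to include $\overline{\F}_p$, we use Katz's method of moments \cite{Ka}, a theorem of Guralnick and Tiep \cite{GT}, and the principle, found for instance in \cite{dJK}, that large monodromy bounds Picard numbers over finite fields.

Throughout, a \emph{curve} is reduced and irreducible, and $N^1(X)_\Z$ is the group of line bundles modulo numerical equivalence.

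\section{Negative curves on a singular rational surface}\label{sec:Z}

Let $K$ be algebraically closed of characteristic $p>0$, and fix $\rho\geq 3$. Put
\[
n=16p^2,\qquad m=3p-1,\qquad f(t)=t^{-8p^2}+t^{-m}.
\]
Then $f(-t)=f(t)$ for every $p$, and $f'(t)=-mt^{-m-1}\neq0$. On $\PP^1\times\PP^1$, with coordinates $(t,v)$, let $L_0$ be the curve $v=t^p$, and set
\[
y=\frac1{t^p-v},\qquad w=y-f(t).
\]

Choose a set $T\subset\PP^1(\overline{\F}_p)\setminus\{0\}$ of $\rho-3$ points that is stable under $c\mapsto-c$ and $c\mapsto c^p$. Such sets exist. Indeed, roots of irreducible polynomials over $\F_p$ give Frobenius-stable subsets of $\overline{\F}_p^{\,*}$ of any size, which suffices for $p=2$. For odd $p$, take all square roots of the elements of such a subset, and add $\infty$ if necessary. The case $T=\emptyset$ already contains the main idea.

If $\xi,\eta$ are local coordinates on a smooth surface and $r\geq2$, the blow-up of the ideal $(\eta,\xi^r)$ is normal and has one singular point, with equation $\eta\zeta=\xi^r$. Its exceptional curve is a $\PP^1$ of self-intersection $-1/r$, and $r$ times this curve is Cartier. The corresponding valuation is monomial, with values $1$ on $\xi$ and $r$ on $\eta$.

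\begin{definition}
Let $Z\to\PP^1\times\PP^1$ be obtained by the following blow-ups of this kind:
\begin{itemize}
\item at the origin, with $(\xi,\eta)=(t,\;t^p-v-1/f(t))$ and $r=n$;
\item at $(c,c^p)$ for each $c\in T$, with $(\xi,\eta)=(t-c,\;v-c^p)$ and $r=p$. For $c=\infty$ we use $(\xi,\eta)=(1/t,1/v)$.
\end{itemize}
The exceptional curves are denoted by $E$ and $E_c$. We write $L$, $A$ and $A_c$ for the strict transforms of $L_0$, $\{t=0\}$ and $\{t=c\}$.
\end{definition}

Note that the subscheme blown up at $(c,c^p)$ is the subscheme of $L_0$ of length $p$ supported at that point.

Let $\nu=\ord_E$. At the origin we have $1/y=\eta+1/f$ and $w=-\eta yf$. Hence
\[
\nu(t)=1,\qquad \nu(y)=-8p^2,\qquad \nu(v)=p,\qquad \nu(w)=0,
\]
and the residue of $w$ is transcendental over $K$. So $\nu$ is the Gauss extension of $\ord_{t=0}$ from $K(t)$ to $K(t)(w)$, that is, the unique extension for which $w$ is a unit with transcendental residue. Likewise, $\ord_A$ is the Gauss extension with respect to $y$.

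\begin{lemma}\label{lem:maps}
\begin{itemize}
\item[\rm(a)] The map $\sigma\colon(t,y)\mapsto(-t,f(t)-y)$ is a biregular involution of $Z$. It preserves $L$, exchanges $E$ and $A$, and sends $E_c$ to $E_{-c}$.
\item[\rm(b)] The map $\tau\colon(t,v)\mapsto(-v,-t^{p^2})$ is a finite purely inseparable endomorphism of $Z$ of degree $p^2$. It satisfies $\tau^*y=y^p$, $\tau^*E=pE$ and $\tau^*E_{-c^p}=pE_c$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $f$ is even, $\sigma$ is a birational involution. For $t\neq\infty$ the function $y$ is a coordinate on the fibres of the first projection. Near $t=\infty$ such a coordinate is
\[
y_\infty=t^{2p}y-t^p=(v^{-1}-t^{-p})^{-1}.
\]
We have $\sigma^*y_\infty=t^{2p}f(t)-y_\infty$, and $t^{2p}f(t)$ is regular at $\infty$ because $m\geq2p$. Thus $\sigma$ is an automorphism of the complement of $\{t=0\}$ in $\PP^1\times\PP^1$. It preserves $L_0$, so it permutes the centres indexed by $T$ as stated. Since $\sigma^*y=-w$ and $\sigma^*w=-y$, it exchanges $\ord_A$ and $\nu$. Hence $\sigma=\sigma^{-1}$ contracts no curve of $Z$. By Zariski's main theorem it is an automorphism.

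(b) We have $\tau^*(t^p-v)=(t^p-v)^p$. This gives $\tau^*y=y^p$ and
\[
\tau^*w=w^p+f(t^p)-f(v).
\]
Write $v=t^p(1-\varepsilon)$, so that $\nu(\varepsilon)=8p^2-p$. Then
\[
f(v)-f(t^p)=t^{-8p^3}\big((1-\varepsilon^{p^2})^{-8}-1\big)+t^{-mp}\big((1-\varepsilon)^{-m}-1\big).
\]
The two summands have values at least $p^3(8p-9)>0$ and $5p^2>0$. So $\tau^*w$ has the same residue as $w^p$, and this residue is transcendental. As $\nu(\tau^*t)=p$, we conclude that $\nu\circ\tau^*=p\nu$. Next, the coordinates $(\xi,\eta)$ at the centre indexed by $-c^p$ pull back to $(-\eta,-\xi^{p^2})$ at the centre indexed by $c$. Hence $\ord_{E_c}\circ\tau^*=p\ord_{E_{-c^p}}$.

Let $Z'\to Z$ be the normalization of $Z$ in the purely inseparable field extension $\tau^*\colon K(t,v)\to K(t,v)$. Since $\tau$ is finite on $\PP^1\times\PP^1$, there is a birational morphism $Z'\to\PP^1\times\PP^1$, and it contracts exactly the curves lying over $E$ and the $E_c$. We have just shown that the valuations of these curves are $\nu$ and the $\ord_{E_c}$. So neither the resulting birational map $Z'\dashrightarrow Z$ nor its inverse contracts a curve, and $Z'\cong Z$. This proves (b).
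\end{proof}

Let $H_1$ and $H_2$ be the classes on $Z$ of general fibres of $t$ and of $v$. The class group $\Cl(Z)$ is free with basis $H_1,H_2,E,E_c$, so it has rank $\rho$. Let $\Lambda\subset\Cl(Z)$ be the subgroup with basis
\[
u=pH_1,\qquad h=H_2,\qquad e=pE,\qquad e_c=pE_c\quad(c\in T).
\]
The only nonzero products among these classes are
\[
u\cdot h=p,\qquad e^2=-\tfrac1{16},\qquad e_c^2=-p.
\]
Moreover, $pA=u-e$, $pA_c=u-e_c$ and $L=u+h-8pe-\sum_c e_c$.

Put $\theta=\frac1p\tau_*$. From Lemma~\ref{lem:maps}, together with $\tau^*H_1=H_2$, $\tau^*H_2=p^2H_1$ and $\tau_*\tau^*=p^2$, we find
\[
\begin{array}{rllll}
\sigma_*\colon&u\mapsto u,&h\mapsto h+8pu-16pe,&e\mapsto u-e,&e_c\mapsto e_{-c},\\[2pt]
\theta\colon&u\mapsto h,&h\mapsto u,&e\mapsto e,&e_c\mapsto e_{-c^p}.
\end{array}
\]
(The formula for $\sigma_*h$ follows from $\sigma_*L=L$.) Thus $\sigma_*$ and $\theta$ generate a group $\Gamma$ of isometries of $\Lambda$ that fixes $L$. Since $\sigma$ and $\tau$ are homeomorphisms, $\Gamma$ permutes the rays spanned by curves.

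We now locate all negative curves on $Z$, by an argument in the style of the classical Cremona reduction.

\begin{lemma}\label{lem:all}
The class of every negative curve on $Z$ is a positive multiple of an element in the $\Gamma$-orbit of one of the classes $e$, $L$, $e_c$, $u-e_c$.
\end{lemma}

\begin{proof}
Take an element of $\Lambda$ on the ray of the given curve. Every element
\[
\lambda=au+bh-xe-\sum_c x_ce_c
\]
of its orbit lies on the ray of a negative curve. In particular $a,b\geq0$, since $u$ and $h$ are nef. Choose $\lambda$ in the orbit with $a+b$ minimal. Applying $\theta$ if necessary, we may assume $a\geq b$. The map $\sigma_*$ fixes $b$ and replaces $a$ by $a+8pb-x$, so minimality gives $x\leq8pb$.

Suppose that the curve on the ray of $\lambda$ is none of $E,L,E_c,A_c$. It then meets all of these non-negatively, which means
\[
x\geq0,\qquad 0\leq x_c\leq b,\qquad \lambda\cdot L=p\Big(a+b-\frac x2-\sum_c x_c\Big)\geq0.
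\]
Therefore
\[
\lambda^2=2pab-\frac{x^2}{16}-p\sum_c x_c^2\;\geq\;pb(a+b)-\frac{pbx}2-pb\sum_c x_c=b\,(\lambda\cdot L)\geq0,
\]
a contradiction.
\end{proof}

The multiples in Lemma~\ref{lem:all} are unbounded. This is where the term $t^{-m}$ of $f$ is needed.

\begin{lemma}\label{lem:growth}
For every $j\geq0$ there is a curve $C_j\subset Z$ of class $p^j\lambda_j$, where
\[
\lambda_j=(\sigma_*\theta)^j\sigma_*(h-e)\in\Lambda,\qquad\lambda_j^2=-\tfrac1{16}.
\]
\end{lemma}

\begin{proof}
Let $B_0$ be the strict transform of $\{v=0\}$. Its class is $h-e$, because $\nu(v)=p$ and $0\notin T$. Define curves by
\[
C_j=\sigma(B_j),\qquad B_{j+1}=\tau(C_j).
\]
Since $\tau_*=p\theta$, it suffices to show that $C_j\to B_{j+1}$ is birational for all $j$. We prove this by induction, together with the following assertion:
\begin{itemize}
\item[$(*)$] $t$ and $y$ restrict to rational functions on $B_j$ with $dt\neq0$ and $dy=0$.
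\end{itemize}
On $B_0$ we have $y=t^{-p}$, so $(*)$ holds for $j=0$.

Assume $(*)$ for $j$. On $B_j$ we have $\sigma^*dy=f'(t)\,dt\neq0$. So $dy\neq0$ on $C_j$, and hence $dv=y^{-2}dy\neq0$ on $C_j$. Thus $K(C_j)$ is separable over $K(v)$. On the other hand, $K(C_j)$ is purely inseparable over $\tau^*K(B_{j+1})$, which contains $v=-\tau^*t$. So $C_j\to B_{j+1}$ is birational. Finally, on $C_j$ we have $\tau^*dt=-dv\neq0$ and $\tau^*dy=d(y^p)=0$. This gives $(*)$ for $j+1$.
\end{proof}

\section{Bounded volume denominators and unbounded negativity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a large multiple $d$ of $n(2p-1)$ with $d/n\equiv\rho\pmod2$. By Lemma~\ref{lem:cover} below, there are a smooth projective surface $X$ and a finite morphism $\pi\colon X\to Z$ of degree $d$ such that
\[
N^1(X)_\Z=\pi^*\Cl(Z).
\]
The lemma gives this over $\overline{\F}_p$, and extending the ground field to $K$ changes neither group. In particular, $X$ has Picard number $\rho$.

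Let $C'\subset X$ be a curve and $C=\pi(C')$. Then $C'\equiv\frac1d\pi^*\pi_*C'$ is a positive multiple of $\pi^*C$. So $C'$ is negative if and only if $C$ is. In that case two different curves over $C$ would meet negatively. Hence $\pi^*C=lC'$ for an integer $l$ with $1\leq l\leq d$.

Apply this to the curves of Lemma~\ref{lem:growth}. The curve over $C_j$ has class $(p^j/l_j)\,\pi^*\lambda_j$ with $l_j\leq d$, and $\pi^*\lambda_j$ is an integral class of negative square. So this curve has class $k_jF_j$ with $F_j$ primitive, $F_j^2<0$ and $k_j\geq p^j/d$. This proves (ii).

By Lemma~\ref{lem:all}, the ray of every negative curve on $X$ contains an integral class $\pi^*\lambda$ whose square is one of
\[
-d/16,\qquad -dp,\qquad dL^2.
\]
So $X$ has bounded primitive negativity. It therefore has bounded volume denominators, by the following argument from \cite{BHKN}. If $M=P+N$ is the Zariski decomposition of a big line bundle, then $\vol(M)=P^2=M^2-M\cdot N$. The coefficients of $N$ in terms of the classes $\pi^*\lambda$ solve an integral linear system. Its matrix is negative definite, has size less than $\rho$ and has bounded diagonal entries, so its determinant is bounded.

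It remains to prove integrality for $\rho=3$. Here $T=\emptyset$ and $L^2=-2p(2p-1)$, and the classes $\lambda$ to be considered are $L$ and the elements of $\Gamma e$. No two of them span a negative definite plane. Indeed, if $\lambda=au+bh-xe$ lies in $\Gamma e$, then $\lambda^2=-1/16$ forces $x$ to be odd. So the product of two such classes is an odd multiple of $1/16$, and $(\lambda\cdot\lambda')^2\geq\lambda^2\lambda'^2$. Moreover,
\[
(\lambda\cdot L)^2=(e\cdot L)^2=\frac{p^2}4>\frac{2p(2p-1)}{16}=\lambda^2L^2.
\]
Thus the negative part of a Zariski decomposition on $X$ has at most one component. If $\mu\in\Cl(Z)$ and $\pi^*\mu$ is big, its volume is therefore
\[
d\mu^2\qquad\text{or}\qquad d\Big(\mu^2-\frac{(\mu\cdot\lambda)^2}{\lambda^2}\Big)\quad\text{with }\lambda\in\Gamma e\cup\{L\}.
\]
Now $\mu^2\in\frac1n\Z$. For $\lambda\in\Gamma e$ we have $\mu\cdot\lambda\in\frac1{16p}\Z$, so $(\mu\cdot\lambda)^2/\lambda^2\in\frac1n\Z$. Finally $\mu\cdot L\in\frac12\Z$, so $(\mu\cdot L)^2/L^2\in\frac1{8p(2p-1)}\Z$. All these denominators divide $d$.
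\end{proof}

\begin{lemma}\label{lem:cover}
Let $Z$ be the surface of Section~\ref{sec:Z} over $\overline{\F}_p$. For every sufficiently large multiple $d$ of $n$ with $d/n\equiv\rho\pmod 2$, there are a smooth projective surface $X$ and a finite morphism $\pi\colon X\to Z$ of degree $d$ with $N^1(X)_\Z=\pi^*\Cl(Z)$.
\end{lemma}

We use two known results. For a group $G$ acting on a vector space $U$, put $M_8(G,U)=\dim\operatorname{End}_G(U^{\otimes4})$. For the standard representation of the orthogonal group $O_N$ with $N\geq4$, this number is $105$, the number of ways to divide eight objects into pairs.

\begin{itemize}
\item[(A)] (\cite[Theorem~1.4]{GT}.) Let $N\geq5$, and let $G\subset O_N(\C)$ be a Zariski closed subgroup whose identity component is reductive or trivial. If $M_8(G,\C^N)\leq105$, then $G\supset SO_N(\C)$.

\item[(B)] (\cite[3.3.1, 3.4.1]{De}; see also \cite{Ka}.) Let $S$ be a smooth geometrically connected variety over $\F_q$. Let $\cF$ be a lisse $\overline{\Q}_\ell$-sheaf on $S$, pure of weight $0$, where $\ell\neq p$, and fix an isomorphism $\overline{\Q}_\ell\cong\C$. Then the Zariski closure $G$ of the geometric monodromy group has reductive or trivial identity component. As $Q$ runs over the powers of $q$,
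\[
\limsup_{Q\to\infty}\ \frac1{\#S(\F_Q)}\sum_{s\in S(\F_Q)}\big|\tr(\Frob_Q\mid\cF_s)\big|^8=M_8(G,\cF).
\]
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\emph{Step 1: A family of smooth covers.}
Let $\F_q$ be a field over which all points of $T$ are rational. Then $Z$ and our basis of $\Cl(Z)$ are defined over $\F_q$. Choose a Cartier divisor $M$ over $\F_q$ such that $D=M-E-\sum_cE_c$ is ample. Put
\[
R=\bigoplus_{i\geq0}H^0(Z,\cO_Z(iD)),\qquad V=\operatorname{Proj}R[z],\qquad\deg z=1.
\]
Then $V$ is a normal projective threefold, and $\cO_V(n)$ is an ample line bundle because $nD$ is Cartier. The complement of the vertex of the cone $V$ is
\[
W=\operatorname{Spec}_Z\bigoplus_{i\geq0}\cO_Z(-iD)z^i.
\]
Over the smooth locus of $Z$, this is the total space of $\cO_Z(D)$.

Near a singular point, write $\{\eta\zeta=\xi^r\}$ as $\mathbb A^2/\mu_r$, with $\eta=\alpha^r$, $\zeta=\beta^r$ and $\xi=\alpha\beta$. Locally $-D$ is equivalent to the exceptional curve, which is the image of $\{\alpha=0\}$. So $W$ is locally the quotient of $\mathbb A^3$ by the group scheme $\mu_r$, acting on $(\alpha,\beta,z)$ with weights $(1,-1,-1)$. Away from the origin this action is free. There the quotient map is faithfully flat, so the quotient is smooth, even though $p$ divides $r$. Hence $V$ has only finitely many singular points. We also see that every reduced fibre of $W\to Z$ is an affine line. So for every power $Q$ of $q$,
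\begin{equation}\label{eq:count}
\#V(\F_Q)=1+Q\cdot\#Z(\F_Q)=1+Q(Q^2+\rho Q+1).
\end{equation}

Let $S$ be the open subset of the affine space $H^0(V,\cO_V(d))$ consisting of the sections $s$ whose zero scheme $X_s$ is a smooth surface avoiding the vertex and the singular points of $V$. For large $d$ it is nonempty, by Bertini's theorem. Each $X_s$ is an ample divisor and hence connected. It is given by an equation
\[
s_0z^d+s_1z^{d-1}+\dots+s_d=0,\qquad s_i\in R_i,\quad s_0\neq0.
\]
So the projection $\pi\colon X_s\to Z$ is finite of degree $d$, and
\[
\pi_*\cO_{X_s}=\bigoplus_{i=0}^{d-1}\cO_Z(-iD),\qquad K_{X_s}=\pi^*\big(K_Z+(d-1)D\big).
\]
It follows that $\chi(\cO_{X_s})=d^3D^2/6+O(d^2)$ and $K_{X_s}^2=d^3D^2+O(d^2)$. Furthermore, $K_Z$ is Cartier, $d/p$ is even, and $D^2\in\Z-1/n-|T|/p$. Therefore
\[
K_{X_s}^2\equiv dD^2\equiv d/n\equiv\rho\pmod2.
\]
Noether's formula gives $b_2=12\chi(\cO_{X_s})-K_{X_s}^2-2+2b_1$. Hence
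\[
N:=b_2(X_s)-\rho
\]
is even, and it is at least $6$ for large $d$.

\smallskip
\emph{Step 2: Monodromy.}
The groups $H^2(X_s,\Q_\ell(1))$ of the geometric fibres form a lisse sheaf on $S$, pure of weight $0$. The classes pulled back from $Z$ span a constant subsheaf of rank $\rho$ on which the intersection form is nondegenerate. Let $\cV$ be its orthogonal complement, and let $G\subset O_N$ be the Zariski closure of the geometric monodromy group of $\cV$. We claim that $G\supset SO_N$.

Choose $s$ uniformly at random in $H^0(V,\cO_V(d))\otimes\F_Q$. For $x\in V(\F_Q)$, let $\delta_x$ be $1-1/Q$ if $s(x)=0$, and $-1/Q$ otherwise. For large $d$, any eight distinct geometric points impose independent conditions on $\cO_V(d)$. So any eight of the $\delta_x$ are independent. They have mean $0$, and their higher moments have absolute value at most $1/Q$. By \eqref{eq:count},
\[
\Delta(s):=\sum_x\delta_x=\#X_s(\F_Q)-(Q^2+\rho Q+1)-1/Q.
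\]
Expand $\Delta^8$, and group the terms according to which of the eight points coincide. A partition with a singleton block contributes $0$ to the mean. Any other partition, with $k$ blocks, contributes at most $(\#V(\F_Q)/Q)^k$. Here $k\leq4$, and there are $105$ such partitions with $k=4$. So the mean of $\Delta^8$ is at most $105Q^8+O(Q^7)$. The proportion of sections that lie in $S$ tends to $1$, and thus
\begin{equation}\label{eq:moment}
\limsup_{Q\to\infty}\ \frac1{\#S(\F_Q)}\sum_{s\in S(\F_Q)}\big(\Delta(s)/Q\big)^8\leq105.
\end{equation}

For $s\in S(\F_Q)$, the trace formula gives $\Delta(s)=-\tr(\Frob_Q\mid H^3(X_s))+O(Q)$, uniformly in $s$. Suppose that $b_3\neq0$. Then (B), applied to the sheaf with fibres $H^3(X_s)(3/2)$, shows that the averages of $\Delta^8/Q^{12}$ have upper limit at least $1$. This contradicts \eqref{eq:moment}. So $b_1=b_3=0$, and the trace formula becomes
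\[
\Delta(s)/Q=\tr(\Frob_Q\mid\cV_s)-1/Q^2.
\]
Now \eqref{eq:moment} and (B) give $M_8(G,\cV)\leq105$, and (A) proves the claim.

\smallskip
\emph{Step 3: The Picard number.}
Only finitely many roots of unity have degree at most $N$ over $\Q_\ell$. Let $l$ be a common multiple of their orders. Since $N$ is even, the function $g\mapsto\det(g^l-1)$ is not identically zero on a maximal torus of $SO_N$. By Step~2, the elements $g\in\pi_1(S)$ with $\det(g^l-1\mid\cV)\neq0$ therefore form a nonempty set. This set is open and stable under conjugation. By Chebotarev's theorem, every dense open subset of $S$ contains a closed point $s$ whose Frobenius lies in it.

For such an $s$, no eigenvalue of Frobenius on $\cV_s$ is a root of unity. But every divisor class on $X_s\otimes\overline{\F}_p$ is fixed by a power of Frobenius, so its component in $\cV_s$ vanishes. Hence $X_s\otimes\overline{\F}_p$ has Picard number $\rho$.

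\smallskip
\emph{Step 4: The lattice.}
Independently of $d$, fix finitely many smooth very ample curves $Y_i\subset Z$ that avoid the singular points and generate $\Pic(Z)$. Pairing with the Cartier classes $H_1,H_2,nE,pE_c$ shows that a class $\mu\in\Cl(Z)\otimes\Q$ lies in $\Cl(Z)$ as soon as all the numbers $\mu\cdot Y_i$ are integers.

View $Y_i$ as a curve in the zero section $\{z=0\}\subset V$. For large $d$, a general section of $\cO_V(d)$ vanishing on $Y_i$ belongs to $S$. Away from $Y_i$ this is Bertini's theorem. Along $Y_i$, the differentials of these sections generate the twisted conormal bundle. This bundle has rank two on a curve, so a general differential vanishes nowhere.

For $\mu\in\frac1d\Cl(Z)$, let $S_\mu\subset S$ be the set of points on whose geometric fibre $\pi^*\mu$ is the numerical class of a line bundle. The line bundles in question have a fixed Hilbert polynomial, and they are parametrized by a subscheme of finite type of the relative Picard scheme (see \cite[\S9.6]{Kl}). So $S_\mu$ is constructible. It is stable under specialization because the family is smooth and projective, and therefore it is closed. If $\mu\notin\Cl(Z)$, then $\mu\cdot Y_i\notin\Z$ for some $i$. On a fibre containing $Y_i$, the class $\pi^*\mu$ is then not integral, so $S_\mu\neq S$.

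Since $S_\mu$ depends only on $\mu$ modulo $\Cl(Z)$, only finitely many proper closed subsets arise in this way. Choose $s$ outside all of them as in Step~3, and put $X=X_s\otimes\overline{\F}_p$. Every line bundle $\mathcal L$ on $X$ is numerically equivalent to $\pi^*\mu$ for some rational class $\mu$. Then $d\mu=\pi_*c_1(\mathcal L)$ lies in $\Cl(Z)$, and our choice of $s$ gives $\mu\in\Cl(Z)$. Conversely, Weil divisors on $Z$ pull back to integral divisors on $X$, because $\pi$ is finite and $X$ is smooth.
\end{proof}

\section{Semi-effective orders in arbitrary characteristic}

Theorem~\ref{thm:main} gives negative prime divisors of arbitrarily large divisibility in positive characteristic. We first note that in characteristic zero every divisibility occurs, if the surface is allowed to vary.

\begin{example}
Let the ground field have characteristic zero, and let $k\geq2$. Let $\Z/k$ act on an elliptic curve $J$ by a translation of order $k$, and faithfully on $\PP^1$ by scaling. The smooth surface $(J\times\PP^1)/(\Z/k)$ has an elliptic fibration over $\PP^1$ with a multiple fibre $k\Phi_0$. Let $\Phi$ be a smooth fibre.

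For $M$ sufficiently ample, choose a smooth curve $B\in|kM|$ that meets $\Phi$ with multiplicity $k$ at one point and transversally at the remaining points, of which there is at least one. (Prescribe the divisor on $\Phi$ and take a general lift.) Let $\varphi$ be the cyclic cover of degree $k$ branched along $B$. The covering surface is smooth. The divisor $\varphi^*\Phi$ is prime, since it is smooth and totally ramified over a transversal point, and it has an ordinary $k$-fold point over the point of tangency. Blow up this $k$-fold point, with exceptional curve $E'$. The strict transform of $\varphi^*\Phi$ is a smooth curve of class $kF$, where $F=\varphi^*\Phi_0-E'$. As $F^2=-1$, the class $F$ is primitive, and its semi-effective order is $k$.
\end{example}

We now return to a fixed surface.

\begin{example}\label{ex:charp}
Let $Z$ be the surface of Section~\ref{sec:Z} with $T=\emptyset$, and let $Y\to Z$ be its minimal resolution. Put $\gamma=\sigma_*\theta$, and fix an ample class $H$ on $Z$. For a rational number $\alpha$ slightly larger than $-H\cdot\lambda_0/\lambda_0^2$, the class $H+\alpha\lambda_0$ has positive square and meets $\lambda_0$ negatively. Let $D_0\in n\Lambda$ be a positive multiple of this class, and put $D_j=\gamma^jD_0$. These classes lie in $n\Lambda$, so they are Cartier. They are $\Q$-effective and have positive square, so they are big.

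Suppose that $iD_j$ is numerically equivalent to an effective divisor, where $i\geq1$. Since $D_j\cdot\lambda_j=D_0\cdot\lambda_0<0$, this divisor contains the curve $C_j\equiv p^j\lambda_j$ of Lemma~\ref{lem:growth}. Intersecting with the nef class $\gamma^jH$ gives
\begin{equation}\label{eq:order}
i\ \geq\ p^j\,\frac{H\cdot\lambda_0}{H\cdot D_0}.
\end{equation}
The same bound holds for the pullback of $D_j$ to $Y$, since effective divisors push forward to effective divisors.
\end{example}

\begin{example}\label{ex:char0}
For $p=2$, the surface $Y$ of Example~\ref{ex:charp} is obtained from $\PP^1\times\PP^1$ by blowing up $64$ successive infinitely near points, beginning with the origin, on the curve
\[
v=t^2-\frac{t^{32}}{1+t^{27}}.
\]
This construction makes sense over $\Z$, where it consists of blowing up sections. It yields a smooth projective family $\mathcal Y\to\operatorname{Spec}\Z$ of rational surfaces, and the classes $D_j$ extend to line bundles on $\mathcal Y$.

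Let $K$ be algebraically closed of characteristic zero. On $\mathcal Y_K$ we still have $D_j^2>0$ and $D_j\cdot(H_1+H_2)>0$, so $D_j$ is big by Riemann--Roch. Numerical and linear equivalence agree on a smooth rational surface. If $iD_j$ is effective on $\mathcal Y_K$, then it is effective in characteristic two, by semicontinuity. So \eqref{eq:order}, with $p=2$, also holds on $\mathcal Y_K$.

Finally, $\mathcal Y_\C$ is a blow-up of $\PP^2$ at $65$ points, some of them infinitely near. It is therefore a fibre of the universal family of $65$-fold iterated blow-ups of $\PP^2$, whose base is irreducible. Apply semicontinuity to the countably many classes $iD_j$ that violate \eqref{eq:order}. It follows that none of them is effective on the blow-up at $65$ very general points. The classes $D_j$ remain big there, since they have positive square and positive degree.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
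Examples~\ref{ex:charp} and~\ref{ex:char0} give, over every algebraically closed field, a smooth rational surface with big classes $D_j$ of positive square whose semi-effective orders tend to infinity. The primitive class $F_j$ on the ray of $D_j$ has semi-effective order at least that of $D_j$. These properties persist under pullback to further blow-ups.

To obtain negative squares we use a device from \cite[Section~1]{BHKN}. Blow up one more point, with exceptional curve $E'$, and choose positive integers $s_j$ with $s_j^2>F_j^2$. The class $F_j+s_jE'$ is big and primitive, has negative square, and has the same semi-effective order as $F_j$.
\end{proof}

\end{document}
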